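\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\def\k{\mathrm{k}}
\def\m{\mathfrak m}
\def\y{\mathbf y}
\def\t{\mathbf t}
\def\T{\mathcal T}
\def\K{\mathcal K}
\def\O{\mathcal O}
\def\PP{\mathbb P}

\begin{document}

\title[Integral closure and linear powers]{Integral closure of ideals with linear powers and their regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over any field and for any $r\ge 1$, we construct an ideal $I$ generated by quadrics in $O(r)$ variables such that
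$$\reg I^s=2s\qquad\text{and}\qquad \reg\overline{I^s}\ge 2s+2^{2^r}$$
for all $s\ge 2$. We also prove that the integral closure of an ideal of regularity $2$, and the radical of an ideal of regularity $3$, can have arbitrarily large regularity. Finally, the equality $\reg\overline{I^s}=\reg I^s$, which holds for edge ideals, fails by an unbounded amount for squarefree cubic ideals with linear powers.
\end{abstract}

\maketitle

\section{Introduction}

Let $S$ be a standard graded polynomial ring over a field $\k$ and let $I\subseteq S$ be a homogeneous ideal. Each power $I^s$ lies in its integral closure $\overline{I^s}$. For $s\gg0$, the regularities of these two ideals are linear functions of $s$ with the same slope \cite{CHT,Kod,TW}. K\"uronya and Pintye \cite{KP} conjectured that passing to the integral closure never raises regularity. Edge ideals of graphs support this expectation. For them, Minh and Vu \cite{MV} proved that $\reg\overline{I^s}=\reg I^s$ when $s\le4$, and Kumar and Kumar \cite{KK} treated all powers for certain graphs. Dupont Garc\'ia and Mart\'inez-Bernal \cite{DM} have recently proved the equality for all graphs and all $s$. In this paper, we show that for general ideals of quadrics, the regularity of the powers gives no upper bound at all for the regularity of their integral closures.

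\begin{thm}\label{main}
Let $\k$ be a field and $r\ge1$. There is an ideal $I$, generated by quadrics in $O(r)$ variables over $\k$, such that $\reg I^s=2s$ for all $s\ge1$, while $\overline{I^s}$ has a minimal generator of degree at least $2s+2^{2^r}$ for all $s\ge2$. In particular,
$$\reg\overline{I^s}-\reg I^s\ge 2^{2^r}\quad\text{for all } s\ge 2.$$
\end{thm}

Throughout, the constants implied by $O(\cdot)$ are absolute. The conjecture of K\"uronya and Pintye was disproved by Misra \cite{Mi}, with a monomial ideal of quartics in four variables for which $\reg I=4$ and $\reg\overline I=5$. That example leaves room for weaker statements. The inequality might hold for large powers, or for quadrics, or $\reg\overline I$ might be bounded by some function of $\reg I$. Theorem \ref{main} excludes all three, even for ideals whose powers all have linear resolutions. The difference it produces is doubly exponential in the number of variables.

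There is an older problem of the same kind for radicals. Ravi \cite{R} studied the inequality $\reg\sqrt I\le\reg I$. Chardin and D'Cruz \cite{CD} disproved it, with examples in which $\reg\sqrt I$ is about the square or the cube of $\reg I$. In the other direction, Eisenbud, Green, Hulek and Popescu \cite{EGHP} proved over algebraically closed fields that $\reg I\le2$ implies $\reg\sqrt I\le2$. To our knowledge, it was not known whether $\reg\sqrt I$ is bounded in terms of $\reg I$. We show that it is not, and we find for both operations the first value of $\reg I$ at which a bound ceases to exist.

\medskip
\noindent\textbf{Theorem \ref{small}.} \emph{Let $\k$ be a field and $r\ge1$.
\begin{enumerate}
\item There is an ideal $I$ in $O(r^2)$ variables with $\reg I=3$ such that $\sqrt I$ is prime and has a minimal generator of degree at least $2^{2^r}$.
\item There is an ideal $I$ in $O(r^6)$ variables with $\reg I=2$ such that $\overline I$ has a minimal generator of degree at least $2^{2^r}$.
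\end{enumerate}}
\medskip

These ideals are not monomial. Among squarefree monomial ideals, the theorem on edge ideals already fails for $3$-uniform hypergraphs.

\begin{exm}
Let $I\subseteq\k[x_1,x_2,y_1,\ldots,y_6]$ be generated by all squarefree cubic monomials in $y_1,\ldots,y_6$ together with
$$x_1y_1y_2,\ x_1y_1y_3,\ x_1y_2y_3,\ x_2y_4y_5,\ x_2y_4y_6,\ x_2y_5y_6.$$
By Theorem \ref{cubic}, $\reg I^s=3s$ for all $s\ge1$, whereas $\reg\overline{I^s}\ge3s+1$ for all $s\ge3$. With $n$ triangles in place of two, the difference is at least $\lfloor n/2\rfloor$ for large $s$.
\end{exm}

Here is an outline of the proof of Theorem \ref{main}. We start from an arbitrary matrix $\varphi$ of linear forms and proceed in three steps.
\begin{enumerate}
\item We put the entries of $\varphi$ into the coefficients of three ternary forms. The kernel of $\varphi$ is then a quotient of one graded piece of the integral closure of the ideal $Q$ that they generate.
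\item We build a regular sequence of bilinear forms which, after a localization, computes these three forms one multiplication at a time. Let $N\subseteq C[\y]$ be the ideal of this sequence.
\item We take $I=(\y)^2+N$. Its powers are assembled from strands of the resolutions of the powers of $N$, so they have linear resolutions. On the other hand, $\overline{I^s}$ detects $\overline Q$ in $\y$-degree $2s-1$.
\end{enumerate}
The doubly exponential estimate comes from Koh's version \cite{Ko} of the ideals of Mayr and Meyer \cite{MM}. Unboundedness alone needs only the elementary matrices of Example \ref{kronecker}.

Several ingredients have predecessors. Ullery \cite{U} and McCullough and Peeva \cite{MP} also transplant large syzygies into ideals of a prescribed kind, and the domain in Section \ref{sec_small} is modeled on the Rees-like algebras of \cite{MP}. Step (1) uses the classical duality for inertia forms \cite{J}. Step (2) adapts Valiant's linearization of polynomials \cite{V}.

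The paper is arranged as follows. Section \ref{sec_basic} collects the facts we need on regularity, integral closure and syzygies. Theorem \ref{main} is proved in Section \ref{sec_proof}, and Theorem \ref{small} in Section \ref{sec_small}. Section \ref{sec_cubic} treats squarefree monomial ideals.

\section{Regularity, integral closure, and kernels of linear matrices}\label{sec_basic}

The field $\k$ is arbitrary throughout. Our general references are \cite{E} for regularity and \cite{HS} for integral closure.

\subsection{Castelnuovo-Mumford regularity}
Let $S$ be a standard graded polynomial ring with maximal homogeneous ideal $\m$. For a finitely generated graded $S$-module $M$,
$$\reg M=\max\{i+j\mid H^i_\m(M)_j\ne0\}.$$
We use the following standard facts.
\begin{itemize}
\item The module $M$ is generated in degrees at most $\reg M$.
\item If $0\to M'\to M\to M''\to0$ is exact, then $\reg M\le\max(\reg M',\reg M'')$ and $\reg M''\le\max(\reg M,\reg M'-1)$.
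\item If some variables annihilate $M$, then $\reg M$ may be computed over the polynomial ring in the remaining ones.
\item If $J$ is a nonzero ideal and $e\ge\reg J$, then $\reg J_{\ge e}=e$.
\end{itemize}

Let $C$ be a standard graded polynomial ring and $\y$ a finite set of new variables. We give $S=C[\y]$ the bigrading in which the variables of $C$ have degree $(1,0)$ and those of $\y$ have degree $(0,1)$. Regularity always refers to the total degree. The next lemma is our source of ideals with linear powers.

\begin{lem}\label{linear}
Let $b\ge1$ and let $N\subseteq C[\y]$ be generated by a regular sequence of forms of bidegree $(1,b)$. Put $I=(\y)^{b+1}+N$. Then $\reg I^s=(b+1)s$ for all $s\ge1$.
\end{lem}
\begin{proof}
Write $M_{[e]}$ for the part of a bigraded module $M$ of $\y$-degree $e$, and put $c=(b+1)s$. Since $N^i$ is generated in $\y$-degree $bi$, the summand $N^i(\y)^{(b+1)(s-i)}$ of $I^s$ is the part of $N^i$ in $\y$-degrees at least $c-i$. Hence $I^s$ contains $(\y)^c$, it vanishes in $\y$-degrees below $c-s$, and
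$$(I^s)_{[c-j]}=(N^j)_{[c-j]}\quad\text{for }1\le j\le s.$$
Filter $I^s$ by the ideals $I^s\cap(\y)^e$. The factors are $(\y)^c$, which has regularity $c$, and the $C$-modules $(N^j)_{[c-j]}$.

The $j$-th power of an ideal of variables has a linear resolution. Substituting the regular sequence for those variables is a flat base change. So $N^j$ has a free resolution whose $i$-th term is generated in bidegree $(j+i,b(j+i))$. Its strand of $\y$-degree $c-j$ is a $C$-free resolution of $(N^j)_{[c-j]}$ whose $i$-th term is generated in total degree $c+i$. Thus every factor has regularity at most $c$. Since $I^s$ is generated in degree $c$, the conclusion follows.
\end{proof}

\subsection{Integral closure}
An element $f$ lies in $\overline I$ if $f^q+a_1f^{q-1}+\cdots+a_q=0$ for some $a_i\in I^i$. We have $I\subseteq\overline I\subseteq\sqrt I$, and both $\overline I$ and $\sqrt I$ are multigraded when $I$ is. Integral closure commutes with localization. A ring homomorphism maps $\overline I$ into the integral closure of the extension of $I$.

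\begin{lem}\label{weight}
Let $B$ be a reduced ring, and give the variables of $B[\y]$ non-negative integer weights. For each $c$, the ideal generated by the monomials of weight at least $c$ is integrally closed.
\end{lem}
\begin{proof}
Suppose that $f$ is integral over this ideal and that its lowest form $f_0$ has weight $e<c$. In an equation of integral dependence of degree $q$, the part of weight $qe$ is $f_0^q$. This is impossible, since $B[\y]$ is reduced.
\end{proof}

\subsection{Kernels of linear matrices}
Let $A=\k[x_1,\ldots,x_n]$ with $n\ge2$, and let $\varphi=(\varphi_{qi})$ be a $p\times m$ matrix of linear forms of $A$ with nonzero kernel. We grade $\ker\varphi\subseteq A^m$ by the degree of the entries.

\begin{defn}
We denote by $\delta(\varphi)$ the largest degree of a minimal generator of $\ker\varphi$.
\end{defn}

\begin{exm}\label{kronecker}
Let $\varphi$ be the $p\times(p+1)$ matrix of the equations $x_1c_q=x_2c_{q+1}$, $1\le q\le p$. Its kernel is generated by $(x_2^p,x_1x_2^{p-1},\ldots,x_1^p)$, so $\delta(\varphi)=p$.
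\end{exm}

Much larger values come from the following theorem of Koh \cite{Ko}, which we quote in the form used in \cite{MP}.

\begin{thm}\label{koh}
For each $e\ge1$, there is an ideal in $22e-1$ variables over $\k$, generated by $22e-3$ quadrics and one linear form, which has a minimal first syzygy of degree at least $2^{2^{e-1}}$.
\end{thm}

\begin{lem}\label{big}
For each $r\ge1$, there is a matrix $\varphi$ as above with $n,p,m=O(r)$ and $\delta(\varphi)\ge2^{2^r}+3$.
\end{lem}
\begin{proof}
Let $f_1,\ldots,f_a\in\k[x_1,\ldots,x_b]$ be the generators in Theorem \ref{koh} for $e=r+2$. Adjoin a variable $x_0$ and write
$$\tilde f_i:=x_0^{2-\deg f_i}f_i=\sum_{j=1}^bx_j\ell_{ji}$$
with linear forms $\ell_{ji}$. Put $\ell=(\ell_{ji})$, and let $\varphi$ be the $(b+1)\times(a+b)$ matrix of the map
$$(c,c')\longmapsto\Big(\ell c-x_0c',\ \sum_{j=1}^bx_jc'_j\Big).$$
If $(c,c')\in\ker\varphi$, then $\sum c_i\tilde f_i=0$, so $c|_{x_0=1}$ is a syzygy of the $f_i$. Every syzygy $c$ of the $f_i$ arises in this way. Indeed, if $\tilde c_i=x_0^{\deg f_i-1}c_i$, then $\sum\tilde c_i\tilde f_i=0$ and $(x_0\tilde c,\ell\tilde c)\in\ker\varphi$. Taking homogeneous components, we see that the syzygies of the $f_i$ are generated in degrees at most $\delta(\varphi)+2$. Hence $\delta(\varphi)+2\ge2^{2^{r+1}}\ge 2^{2^r}+5$.
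\end{proof}

\subsection{Three ternary forms}
Let $B$ be a regular domain and $\t=(t_1,t_2,t_3)$. In this subsection, subscripts on modules refer to the degree in $\t$.

\begin{lem}\label{ternary}
Let $Q\subseteq B[\t]$ be generated by three forms $Q_1,Q_2,Q_3$ of degree $d\ge4$. Assume that $Q$ becomes a prime ideal of height $3$ after inverting any one of $t_1,t_2,t_3$. Put
$$\K=\{\lambda\in\Hom_B(B[\t]_d,B)\mid\lambda(Q_1)=\lambda(Q_2)=\lambda(Q_3)=0\}.$$
Then $(\overline Q)_{2d-3}=(\sqrt Q)_{2d-3}$, and there is a surjective $B$-linear map
$$\theta:(\sqrt Q)_{2d-3}\longrightarrow\K.$$
Suppose further that $B[\t]$ has a second grading in which the $t_l$ have degree $0$ and $Q_j$ is homogeneous of degree $e_j$. Then $\theta$ lowers this degree by $e_1+e_2+e_3$.
\end{lem}
\begin{proof}
The ideal $Q$ has height $3$, so the Koszul complex on $Q_1,Q_2,Q_3$ resolves $B[\t]/Q$. Let $Q^{\rm sat}=Q:(\t)^\infty$. The only nonzero local cohomology module of $B[\t]$ with support in $(\t)$ is $H=H^3_{(\t)}(B[\t])$. Therefore
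\begin{equation}\label{eq_sat}
Q^{\rm sat}/Q=H^0_{(\t)}(B[\t]/Q)\cong\ker\big(H(-3d)\longrightarrow H(-2d)^3\big),
\end{equation}
where the map is multiplication by $Q_1,Q_2,Q_3$, up to signs. We have $H_{-e-3}=\Hom_B(B[\t]_e,B)$, and multiplication on $H$ is the transpose of multiplication on $B[\t]$. So the kernel in \eqref{eq_sat} is $\K$ in degree $2d-3$, and it vanishes in degrees above $3d-3$. For a second grading, the isomorphism shifts degrees by the degree $e_1+e_2+e_3$ of the generator of the last Koszul module.

By assumption, $\overline Q\subseteq\sqrt Q\subseteq Q^{\rm sat}$. It remains to show that every $g\in(Q^{\rm sat})_{2d-3}$ lies in $\overline Q$. Each $Q^i/Q^{i+1}$ is a direct sum of copies of $(B[\t]/Q)(-id)$. Hence $H^0_{(\t)}(B[\t]/Q^6)$ vanishes in degrees above $(3d-3)+5d=8d-3$. The class of $g^6$ lies in this module and has degree $12d-18>8d-3$. Thus $g^6\in Q^6$, and $g\in\overline Q$.
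\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec_proof}

Fix a $p\times m$ matrix $\varphi$ of linear forms in $A=\k[x_1,\ldots,x_n]$, as in Section \ref{sec_basic}. We first choose a small set of monomials in $t_1,t_2,t_3$ that reaches many monomials of the same degree by multiplying by one variable at a time.

\begin{lem}\label{tree}
There are an integer $d\ge4$ and a set $\T$ of $O(m)$ monomials in $t_1,t_2,t_3$ with the following properties.
\begin{enumerate}
\item $1\in\T$, and each $\mu\in\T\setminus\{1\}$ is the product of a variable and some $\mu^-\in\T$.
\item $\T$ contains $t_1^d,t_2^d,t_3^d$ and $m$ other monomials $\mu_1,\ldots,\mu_m$ of degree $d$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $L\ge3$ be the least integer with $3^L\ge m+3$, and put $d=2^L-1$. Let $\T$ consist of the monomials
$$t_{l_1}^{2^{L-1}}t_{l_2}^{2^{L-2}}\cdots t_{l_{i-1}}^{2^{L-i+1}}t_{l_i}^{\,b},\qquad 1\le i\le L,\quad 0\le b\le2^{L-i},$$
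with $l_1,\ldots,l_i\in\{1,2,3\}$. Property (1) is clear, and
$$|\T|\le1+\sum_{i=1}^L3^i2^{L-i}\le3^{L+1}=O(m).$$
The choice $i=L$, $b=1$ gives $3^L$ monomials of degree $d$. They are distinct by uniqueness of binary expansions, and they include the three pure powers.
\end{proof}

We fix a choice of $\mu^-$ for each $\mu\ne1$. In what follows, $j,l\in\{1,2,3\}$ and $1\le q\le p$. Let $C$ be the polynomial ring over $A$ in the variables
$$t_l,\qquad z_{jl},\qquad u_q,\qquad h_q,\qquad h_{j,\mu}\quad(\mu\in\T\setminus\{1\}).$$
Let $S=C[\y]$, where $\y$ consists of the variables
$$y_0,\qquad y'_q,\qquad y_{j,\mu}\quad(\mu\in\T).$$
We abbreviate $y_{j,1}$ to $y_j$. The ring $S$ has $O(n+p+m)$ variables.

\begin{defn}\label{defI}
Let $N\subseteq S$ be the ideal generated by the following forms of bidegree $(1,1)$:
\begin{align*}
E_{j,\mu}&=h_{j,\mu}\,y_{j,\mu}-(\mu/\mu^-)\,y_{j,\mu^-}&&(\mu\in\T\setminus\{1\}),\\
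E'_q&=h_q\,y'_q-\sum_{i=1}^m\varphi_{qi}\,y_{1,\mu_i},\\
G_1&=\sum_{l=1}^3z_{1l}\,y_{1,t_l^d}+\sum_{q=1}^pu_q\,y'_q,\\
G_j&=\sum_{l=1}^3z_{jl}\,y_{j,t_l^d}&&(j=2,3).
\end{align*}
We put $I=(\y)^2+N$.
\end{defn}

For $\mu\in\T$, let $\eta_{j,\mu}$ be the product of the variables $h_{j,\nu}$ as $\nu$ runs through the nonconstant terms of the sequence $\mu,\mu^-,\mu^{--},\ldots$. By induction on $\deg\mu$, we have
\begin{equation}\label{eq_chain}
\eta_{j,\mu}\,y_{j,\mu}\equiv\mu\,y_j\quad\text{modulo the forms }E_{j,\nu}.
\end{equation}

\begin{lem}\label{regular}
The forms in Definition \ref{defI} are a regular sequence. Consequently, $\reg I^s=2s$ for all $s\ge1$.
\end{lem}
\begin{proof}
We may assume that $\k$ is algebraically closed. It suffices to show that the codimension of $V(N)$ is at least the number of forms. Each form contains a variable that occurs in no other form: $h_{j,\mu}$ for $E_{j,\mu}$, $h_q$ for $E'_q$, and $z_{jj}$ for $G_j$. We call it the private variable of the form. Its coefficient is $y_{j,\mu}$, $y'_q$ and $y_{j,t_j^d}$, respectively.

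Stratify affine space according to which of the variables in $\y$ and $\t$ vanish. Let $\Sigma$ be a stratum that meets $V(N)$. Its codimension is the number of variables vanishing on it. Call a form good if the coefficient of its private variable is nonzero on $\Sigma$, and bad otherwise. On $\Sigma$, the good forms can be solved for their private variables, so each of them lowers the dimension by one. It remains to assign distinct vanishing variables to the bad forms.

To a bad $E_{j,\mu}$ we assign $y_{j,\mu}$, and to a bad $E'_q$ we assign $y'_q$. If $G_j$ is bad, then \eqref{eq_chain} gives $t_j^dy_j=0$ at a point of $\Sigma\cap V(N)$. So $t_j$ or $y_j$ vanishes on $\Sigma$, and we assign it to $G_j$. These variables are distinct, which proves the first statement. The second follows from Lemma \ref{linear}.
\end{proof}

We now turn to the integral closures. Let $h$ be the product of all the variables $h_q$ and $h_{j,\mu}$. Write $C_h=B[\t]$, where $B$ is the polynomial ring in the remaining variables of $C$ with $h$ inverted. Define a homomorphism of $C_h$-algebras
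$$\pi:S_h\longrightarrow B[\t][y_0,y_1,y_2,y_3]$$
by $\pi(y_0)=y_0$ and
$$\pi(y_{j,\mu})=\eta_{j,\mu}^{-1}\,\mu\,y_j,\qquad\pi(y'_q)=h_q^{-1}\sum_{i=1}^m\varphi_{qi}\,\eta_{1,\mu_i}^{-1}\,\mu_i\,y_1.$$
It fixes $y_0,\ldots,y_3$, and its kernel is generated by the forms $E_{j,\mu}$ and $E'_q$. We have $\pi(G_j)=Q_jy_j$, where
\begin{align*}
Q_1&=\sum_{l=1}^3\eta_{1,t_l^d}^{-1}\,z_{1l}\,t_l^d+\sum_{i=1}^m\eta_{1,\mu_i}^{-1}\Big(\sum_{q=1}^ph_q^{-1}u_q\varphi_{qi}\Big)\mu_i,\\
Q_j&=\sum_{l=1}^3\eta_{j,t_l^d}^{-1}\,z_{jl}\,t_l^d\qquad(j=2,3).
\end{align*}
In particular,
\begin{equation}\label{eq_Qy}
Q_jy_j\in NS_h\quad\text{for }j=1,2,3.
\end{equation}

Put $Q=(Q_1,Q_2,Q_3)\subseteq B[\t]$. After inverting $t_l$, the three equations $Q_j=0$ can be solved for $z_{1l},z_{2l},z_{3l}$. So $Q$ satisfies the hypothesis of Lemma \ref{ternary}.

Let $\omega$ be the grading of $B[\t]$ in which $x_1,\ldots,x_n,z_{11},z_{12},z_{13}$ have degree $1$ and all other variables have degree $0$. Then $Q_1,Q_2,Q_3$ are homogeneous of $\omega$-degrees $1,0,0$. The $\omega$-degree of an inhomogeneous element is the largest degree of its components.

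\begin{lem}\label{descent}
Let $\mathfrak b$ be an ideal with $\overline Q\subseteq\mathfrak b\subseteq\sqrt Q$. If $\mathfrak b$ is generated by elements of $\omega$-degree at most $e$, then $\delta(\varphi)\le e-1$.
\end{lem}
\begin{proof}
The ideal $\sqrt Q$ is homogeneous for both $\omega$ and the degree in $\t$. So we may enlarge $\mathfrak b$ and assume that its generators are homogeneous for both gradings. By Lemma \ref{ternary}, $\mathfrak b_{2d-3}=(\sqrt Q)_{2d-3}$. Since the $t_l$ have $\omega$-degree $0$, this $B$-module is generated in $\omega$-degrees at most $e$. Applying $\theta$, we find that $\K$ is generated by functionals whose values have $\omega$-degree at most $e-1$.

Let $\sigma:B\to A$ be the map of $A$-algebras that sends all $h_q$ and $h_{j,\mu}$ to $1$, and all $u_q$ and $z_{jl}$ to $0$. For $\lambda\in\K$, put
$$\sigma_*\lambda=\big(\sigma\lambda(\mu_1),\ldots,\sigma\lambda(\mu_m)\big)\in A^m.$$
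In the equation $\lambda(Q_1)=0$, set all $h_q$ and $h_{j,\mu}$ equal to $1$ and all $z_{jl}$ equal to $0$. The part that is linear in $u_1,\ldots,u_p$ shows that $\sigma_*\lambda\in\ker\varphi$.

Conversely, let $c\in\ker\varphi$. Define $\lambda(\mu_i)=\eta_{1,\mu_i}c_i$ for $1\le i\le m$, and let $\lambda$ vanish on all other monomials of degree $d$. Then $\lambda(Q_2)=\lambda(Q_3)=0$, and
$$\lambda(Q_1)=\sum_qh_q^{-1}u_q\sum_i\varphi_{qi}c_i=0.$$
So $\lambda\in\K$ and $\sigma_*\lambda=c$. Thus $\sigma_*:\K\to\ker\varphi$ is surjective. It is linear over $\sigma$, so $\ker\varphi$ is generated by vectors whose entries have degree at most $e-1$.
\end{proof}

\begin{thm}\label{general}
Let $I$ be the ideal of Definition \ref{defI}. For every $s\ge2$, the ideal $\overline{I^s}$ has a minimal generator of degree at least $2s+\delta(\varphi)-3$.
\end{thm}
\begin{proof}
Suppose that $\overline{I^s}$ is generated by bihomogeneous elements $v$ of total degree at most $\rho$. Write
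$$\pi(v)=\sum_{\alpha\in\mathbb N^4}g_{v,\alpha}\,y^\alpha,\qquad g_{v,\alpha}\in B[\t].$$
Put $w=y_0^{2s-4}y_1y_2y_3$, a monomial of degree $2s-1$. Let $\mathfrak b$ be the ideal generated by the nonzero coefficients $g_{v,\alpha}$ for which $y^\alpha$ divides $w$. We check the hypotheses of Lemma \ref{descent} in three steps. Note that each $\pi(v)$ is integral over $\mathfrak a^s$, where
$$\mathfrak a=\pi(IS_h)=(y_0,y_1,y_2,y_3)^2+(Q_1y_1,Q_2y_2,Q_3y_3).$$

\smallskip
\noindent\textbf{Step 1.} $\overline Q\subseteq\mathfrak b$. By \eqref{eq_Qy},
$$Q_jw=(Q_jy_j)(w/y_j)\in N(\y)^{2s-2}S_h\subseteq I^sS_h.$$
Hence $gw\in\overline{I^s}S_h$ for every $g\in\overline Q$. Write $gw$ as an $S_h$-linear combination of the generators $v$, apply $\pi$, and compare the coefficients of $w$. This gives $g\in\mathfrak b$.

\smallskip
\noindent\textbf{Step 2.} $\mathfrak b\subseteq\sqrt Q$. Modulo $\sqrt Q$, the ideal $\mathfrak a^s$ becomes $(y_0,\ldots,y_3)^{2s}$, which is integrally closed by Lemma \ref{weight}. So $g_{v,\alpha}\in\sqrt Q$ whenever $|\alpha|<2s$.

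\smallskip
\noindent\textbf{Step 3.} The generators of $\mathfrak b$ have $\omega$-degree at most $\rho-2s+4$. Let $g_{v,\alpha}$ be one of them. Give $y_0$ weight $1$ and $y_1,y_2,y_3$ weight $2$. Every generator of $\mathfrak a$ has weight at least $2$, so Lemma \ref{weight} gives
$$\alpha_0+2(\alpha_1+\alpha_2+\alpha_3)\ge2s.$$
Since $\alpha_1,\alpha_2,\alpha_3\le1$, we get $|\alpha|\ge2s-3$. The map $\pi$ preserves the $\y$-degree. So $v$ has $\y$-degree $|\alpha|$, and its degree in the variables of $C$ is at most $\rho-2s+3$.

The coefficients of $\pi(y_0)$ and of $\pi(y_{j,\mu})$ have $\omega$-degree $0$, while $\pi(y'_q)$ is $y_1$ times an element of $\omega$-degree $1$. As $\alpha_1\le1$, a monomial of $v$ that contributes to $g_{v,\alpha}$ has degree at most one in $y'_1,\ldots,y'_p$. This proves the bound.

\smallskip
Lemma \ref{descent} now gives $\delta(\varphi)\le\rho-2s+3$.
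\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\varphi$ as in Lemma \ref{big}. Then $S$ has $O(r)$ variables and $I$ is generated by quadrics. Apply Lemma \ref{regular} and Theorem \ref{general}.
\end{proof}

The same argument applies to the complete intersection $N$ itself. The next result may be compared with Chistov's doubly exponential lower bound \cite{Ch}, which concerns a prime component of an ideal.

\begin{cor}
For each $r\ge1$, there is a complete intersection $N$ of quadrics in $O(r)$ variables such that both $\overline N$ and $\sqrt N$ have a minimal generator of degree greater than $2^{2^r}$.
\end{cor}
\begin{proof}
Take $\varphi$ as in Lemma \ref{big}, and let $J$ be $\overline N$ or $\sqrt N$. Suppose that $J$ is generated by elements $v$ of degree at most $\rho$. Let $\mathfrak b$ be generated by all coefficients of the $\pi(v)$, which have $\omega$-degree at most $\rho$. Since $\pi(N)$ vanishes modulo $Q$, we have $\mathfrak b\subseteq\sqrt Q$. By \eqref{eq_Qy}, $\overline Q\,y_1y_2y_3\subseteq JS_h$, so $\overline Q\subseteq\mathfrak b$. Lemma \ref{descent} gives $\rho>\delta(\varphi)$.
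\end{proof}

\begin{rem}
The conjecture in \cite{KP} is stated for ideal sheaves on projective space. Adjoining one variable makes all our ideals saturated, commutes with integral closure, and does not change regularity. So our results apply to that formulation too.
\end{rem}

\section{Radicals and integral closures of ideals of small regularity}\label{sec_small}

In this section we prove Theorem \ref{small}. We first realize the kernel of any linear matrix as the nilradical of a standard graded algebra of regularity $2$.

\begin{prop}\label{nil}
Let $\varphi$ be a $p\times m$ matrix of linear forms in $A=\k[x_1,\ldots,x_n]$, with $n\ge2$. There is a homogeneous ideal $I$ in a polynomial ring $S\supseteq A$ in $n+m+2pn$ variables such that $\reg I=3$, $\sqrt I$ is prime, $(\sqrt I)^2\subseteq I$, and
$$\sqrt I/I\cong(\ker\varphi)(-1).$$
Here the variables of $S$ outside $A$ act as zero on $\ker\varphi$. In particular, $\sqrt I$ has a minimal generator of degree $\delta(\varphi)+1$.
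\end{prop}
\begin{proof}
Let $t$ be a variable of degree $0$ and put $c=4p-1$. In $A[t]$, define
$$g_i=\sum_{q=1}^p\varphi_{qi}\,t^{p+q-1}\quad(1\le i\le m),\qquad\mathfrak c=\bigoplus_{e\ge1}\ \bigoplus_{j=2p}^{ce}A_e\,t^j.$$
Let $E=A[\varepsilon_1,\ldots,\varepsilon_m]/(\varepsilon_1,\ldots,\varepsilon_m)^2$, with $\deg\varepsilon_i=1$, and put
$$T=\Big\{\Big(a+\sum_ia_ig_i+\gamma,\ a+\sum_ia_i\varepsilon_i\Big)\ \Big|\ a,a_i\in A,\ \gamma\in\mathfrak c\Big\}\subseteq A[t]\times E.$$
The products $g_ig_{i'}$ lie in $\mathfrak c$, and $\mathfrak c$ is stable under multiplication by $A$, by the $g_i$ and by $\mathfrak c$. So $T$ is a graded subring, and we have an exact sequence
\begin{equation}\label{eq_T}
0\longrightarrow\mathfrak c\longrightarrow T\longrightarrow E\longrightarrow0.
\end{equation}
The intervals $[2pi,ci]$ with $1\le i\le e$ contain every integer in $[2p,ce]$. Hence $\mathfrak c_e$ is spanned by products of elements of $A_1+\mathfrak c_1$, and $T$ is generated by $T_1$. Let $S=\Sym T_1$ and write $T=S/I$. Note that $\dim_\k T_1=n+m+2pn$.

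We compute $\reg T$. The module $E$ is an extension of $A$ by $A(-1)^m$. Thus $\reg E\le1$ and $H^1_\m(E)=0$. Next, let $X=\PP^{n-1}\times\PP^1$. The first projection maps $T_1$ to $H^0(\O_X(1,c))$. The image contains $A_1$ and $A_1t^c$, so it has no base points, and it defines a finite morphism $X\to\Proj S$. As an $S$-module,
$$\mathfrak c\cong\bigoplus_{e\in\mathbb Z}H^0\big(\O_X(e,ce-2p)\big).$$
Therefore $H^0_\m(\mathfrak c)=H^1_\m(\mathfrak c)=0$, and
$$H^{i+1}_\m(\mathfrak c)_e=H^i\big(\O_X(e,ce-2p)\big)\quad\text{for }i\ge1.$$
By the K\"unneth formula, this group is nonzero exactly when $(i,e)=(1,0)$, or $i=n$ and $e\le-n$. Hence $\reg\mathfrak c=2$. By \eqref{eq_T}, $\reg T\le2$ and $H^2_\m(T)_0\ne0$. So $\reg I=3$.

Finally, consider the first projection $T\to A[t]$. The three summands $a$, $\sum a_ig_i$ and $\gamma$ involve disjoint sets of powers of $t$. So the kernel is
$$\Big\{\Big(0,\sum_ia_i\varepsilon_i\Big)\ \Big|\ (a_1,\ldots,a_m)\in\ker\varphi\Big\}.$$
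This ideal has square zero, and the quotient by it is a domain. Hence it is the nilradical $\sqrt I/I$. It is annihilated by $\mathfrak c$ and by the elements $(g_i,\varepsilon_i)$, which completes the proof.
\end{proof}

\begin{thm}\label{small}
Let $\k$ be a field and $r\ge1$.
\begin{enumerate}
\item There is an ideal $I$ in $O(r^2)$ variables with $\reg I=3$ such that $\sqrt I$ is prime and has a minimal generator of degree at least $2^{2^r}$.
\item There is an ideal $I$ in $O(r^6)$ variables with $\reg I=2$ such that $\overline I$ has a minimal generator of degree at least $2^{2^r}$.
\end{enumerate}
\end{thm}
\begin{proof}
Take $\varphi$ as in Lemma \ref{big}, and let $I_0\subseteq S_0$ be the ideal given by Proposition \ref{nil}. This proves (1).

For (2), put $P=\sqrt{I_0}$, $R=S_0[v,w]$ and $J=I_0R+(w^2)$. Then $\reg J=4$. Let $\mathfrak n$ be the maximal homogeneous ideal of $R$. Let $S=R[\y]$, with one variable $y_\mu$ for each cubic monomial $\mu$ of $R$. The ring $S$ has $O(r^6)$ variables.

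Put $F=\bigoplus_\mu Ry_\mu$. Let $U\subseteq F$ be the preimage of $J_{\ge4}$ under the surjection $F\to\mathfrak n^3$ with $y_\mu\mapsto\mu$. Define
$$I=(\y)^2+US.$$
We have $F/U\cong(\mathfrak n^3/J_{\ge4})(2)$. Since $\reg\mathfrak n^3=3$ and $\reg J_{\ge4}=4$, it follows that $\reg F/U\le1$. The exact sequence
$$0\longrightarrow F/U\longrightarrow S/I\longrightarrow R\longrightarrow0$$
gives $\reg S/I\le1$. As $I$ contains no linear form, $\reg I=2$.

Let $g\in P$ and put $y_*=y_{v^3}$. Since $P^2\subseteq I_0$, both $g^2y_*$ and $w^2y_*$ lie in $U$. Hence $(gwy_*)^2\in I^2$, and
\begin{equation}\label{eq_gw}
gwy_*\in\overline I.
\end{equation}
Let $\psi:S\to S_0[w,\tau]$ be the map of $S_0[w]$-algebras with $v\mapsto1$ and $y_\mu\mapsto\tau\cdot\mu|_{v=1}$. Modulo $P$, it maps $I$ into $(\tau^2,\tau w^2)$. Give $w$ weight $1$ and $\tau$ weight $2$. By Lemma \ref{weight}, for every $f\in\overline I$, the coefficients of $1,w,\tau,\tau w$ in $\psi(f)$ lie in $P$. If $\deg f\le\rho$, these coefficients have degree at most $\rho+2$.

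Suppose that $\overline I$ is generated in degrees at most $\rho$. Express the element \eqref{eq_gw} in terms of the generators, apply $\psi$, and compare the coefficients of $\tau w$. This shows that $g$ lies in the ideal generated by the elements of $P$ of degree at most $\rho+2$. Since $g\in P$ was arbitrary, Proposition \ref{nil} gives $\delta(\varphi)+1\le\rho+2$. Hence $\rho\ge2^{2^r}$.
\end{proof}

\begin{rem}
Neither value of $\reg I$ in Theorem \ref{small} can be lowered. For (1), over an algebraically closed field, this is the theorem of \cite{EGHP} recalled in the introduction. For (2), an ideal of regularity $1$ is generated by linear forms, so it is integrally closed.
\end{rem}

\begin{rem}
Theorem \ref{main} and Theorem \ref{small}(2) together cover every exponent $s$, but they use different ideals. The square of the ideal in Theorem \ref{main} is a single ideal, generated by quartics, which has linear powers and for which $\reg\overline{I^s}-\reg I^s\ge 2^{2^r}$ for all $s\ge1$. We do not know whether quadrics can achieve this.
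\end{rem}

\section{Squarefree monomial ideals generated by cubics}\label{sec_cubic}

Let $V=T_1\sqcup\cdots\sqcup T_n$, where $n\ge 2$ and each $T_i$ has three elements. Let $S=\k[x_1,\ldots,x_n][y_v\mid v\in V]$. Denote by $I(T_i)$ the edge ideal of the triangle on $T_i$, and by $K$ the ideal generated by all squarefree cubic monomials in the $y_v$. In this section,
$$I=K+x_1I(T_1)+\cdots+x_nI(T_n).$$
For $\gamma\in\mathbb N^V$, we write $\gamma(T_i)=\sum_{v\in T_i}\gamma_v$.

\begin{lem}\label{gens}
Let $x^ay^\gamma$ be a monomial of degree $3s$ and put $b=s-|a|$. Then $x^ay^\gamma\in I^s$ if and only if $b\ge0$ and, for every $i$,
\begin{enumerate}
\item $\gamma_v\le b+a_i$ for all $v\in T_i$;
\item $y^\gamma\in I(T_i)^{a_i}$.
\end{enumerate}
\end{lem}
\begin{proof}
The conditions are necessary, since the monomial must be a product of $b$ generators of $K$ and, for each $i$, of $a_i$ generators of $x_iI(T_i)$.

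For the converse, we use an elementary fact: a monomial of degree $cq$ with all exponents at most $q$ is a product of $q$ squarefree monomials of degree $c$. To see this, list its factors with equal variables adjacent and distribute them cyclically. Since $|\gamma|=3b+2|a|$, it therefore suffices to find integers $e_v$ such that, for every $i$ and every $v\in T_i$,
$$\max(0,\gamma_v-b)\le e_v\le\min(a_i,\gamma_v),\qquad\sum_{v\in T_i}e_v=2a_i.$$
Indeed, then $y^e\in\prod_iI(T_i)^{a_i}$ and $y^{\gamma-e}\in K^b$.

By (1), each interval is nonempty. By (2), the upper bounds over $T_i$ have sum at least $2a_i$. It remains to see that the lower bounds over $T_i$ have sum at most $2a_i$. If at most two of them are positive, this follows from (1). Otherwise, the inequality reads $\gamma(T_i)\le3b+2a_i$. It holds because $|\gamma|=3b+2|a|$ and $\gamma(T_j)\ge2a_j$ for all $j$.
\end{proof}

\begin{thm}\label{cubic}
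For every $s\ge1$, the ideal $I^s$ has linear quotients, and
$$\reg I^s=3s,\qquad\reg\overline{I^s}\ge3s+\min\big(\lfloor s/3\rfloor,\lfloor n/2\rfloor\big).$$
\end{thm}
\begin{proof}
Order the generators $x^ay^\gamma$ of $I^s$ first by increasing $|a|$, and then by decreasing lexicographic order of $a$. For fixed $a$, the monomials $y^\gamma$ are the generators of $K^{s-|a|}\prod_iI(T_i)^{a_i}$. This is a product of polymatroidal ideals, so it is polymatroidal and has linear quotients \cite{CH,HT}. We order its generators accordingly.

Let $f'=x^{a'}y^{\gamma'}$ precede $f=x^ay^\gamma$. We must find a variable $z$ dividing $f'/\gcd(f,f')$ such that $zf$ is divisible by a generator preceding $f$. If $a'=a$, this holds by the choice of order. Assume that $a'\ne a$, and put $b=s-|a|$. Since $|a'|\le|a|$, there is an index $j$ with $a'_j<a_j$. We distinguish two cases.

\smallskip
\noindent\textbf{Case 1.} $\gamma'\ne\gamma$. Since $|\gamma'|\ge|\gamma|$, there is a vertex $v$ with $\gamma'_v>\gamma_v$, say $v\in T_i$. If we can choose $j\ne i$, then $y_vf/x_j$ satisfies the conditions of Lemma \ref{gens}. Otherwise, $j=i$ and $a'_l\ge a_l$ for all $l\ne i$. Lemma \ref{gens} for $f'$ then gives
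$$\gamma_v+1\le\gamma'_v\le s-\sum_{l\ne i}a'_l\le s-\sum_{l\ne i}a_l=b+a_i.$$
So $y_vf/x_j$ again satisfies the conditions. It precedes $f$, and we take $z=y_v$.

\smallskip
\noindent\textbf{Case 2.} $\gamma'=\gamma$. Then $|a'|=|a|$. Let $i$ be the first index with $a'_i\ne a_i$. We have $a'_i>a_i$ and $j>i$. For fixed $\gamma$ and $b$, Lemma \ref{gens} only requires each $a_l$ to lie in an interval. The $x$-exponent of $x_if/x_j$ lies between $a$ and $a'$ in every coordinate. So this monomial is a generator. It precedes $f$, and we take $z=x_i$.

\smallskip
Thus $I^s$ has linear quotients, and $\reg I^s=3s$ by \cite{CH}.

Put $q=\min(\lfloor s/3\rfloor,\lfloor n/2\rfloor)$. Let $g$ be a generator of $x_1I(T_1)$, write $y_{T_i}=\prod_{v\in T_i}y_v$, and put
$$f=g^{\,s-3q}\prod_{i=1}^{2q}x_i^2\,y_{T_i}.$$
Since $(x_i^2y_{T_i})^2\in I^3$, we have $f^2\in I^{2s}$. So $f\in\overline{I^s}$, and $\deg f=3s+q$. We show that $f$ is a minimal generator.

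Let $x^ay^\gamma\in\overline{I^s}$ divide $f$. Every generator of $I$ has $\y$-degree at least $2$, so $|\gamma|\ge2s$ by Lemma \ref{weight}. As $f$ has $\y$-degree $2s$, the monomial $y^\gamma$ is the whole $\y$-part of $f$. Now fix $i$. Give weight $2$ to $x_i$ and to the $y_v$ with $v\in T_i$, weight $3$ to the other $y_v$, and weight $0$ to the other $x_j$. Every generator of $I$ has weight at least $6$. By Lemma \ref{weight},
$$2a_i+3|\gamma|-\gamma(T_i)\ge6s,$$
that is, $a_i\ge\lceil\gamma(T_i)/2\rceil$. The right side is the exponent of $x_i$ in $f$. Hence $x^ay^\gamma=f$, as required.
\end{proof}

\begin{rem}
For a monomial ideal $J$ generated in degree $d$, Hoa \cite{H} proved that $\reg\overline{J^s}\le ds+\dim S/J$. So the ideals of Theorem \ref{main} cannot be monomial when $r$ is large. The ideal of Theorem \ref{cubic} has $4n$ variables, so for monomial ideals the largest difference $\reg\overline{J^s}-\reg J^s$ in the equigenerated case has linear order in the number of variables.
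\end{rem}

\begin{exm}
If squares are allowed, there is a very small cubic example. Let
$$J=(y_1,y_2)^3+(x_1y_1^2,\,x_2y_2^2)\subseteq\k[x_1,x_2,y_1,y_2].$$
By Lemma \ref{linear}, $\reg J^s=3s$ for all $s\ge1$. The monomial $x_1x_2y_1y_2$ has its square in $J^2$, and the weights used above show that it is a minimal generator of $\overline J$. Hence $\reg\overline J\ge4>\reg J$.
\end{exm}

\end{document}
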